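\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\title{Weighted and multiple versions of the Okada--Panova hook formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Okada--Panova formula evaluates the Plancherel average of a hook-length statistic with one marked square. We evaluate this statistic exactly for the Nekrasov--Okounkov weight $\prod_u(1+t/h_u^2)$. The original formula is the leading term in $t$. We also give an exact Plancherel formula for any number of marked squares, and we determine the two leading orders for an arbitrary multiplicative weight. As applications we prove that the signed Chern character numbers of the Hilbert schemes of a K3 surface are positive, and we prove a formula for them conjectured by Oberdieck.
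\end{abstract}
\maketitle
\textbf{MSC classes:} 05E10 (Primary), 05A19, 14C05

\section{Introduction}

Let $F$ be a symmetric function, let $f_\lambda$ count the standard Young tableaux of shape $\lambda$, and let $h_u$ be the hook length of a square $u\in\lambda$. Stanley \cite{Sta} showed that
\[
\Phi_n(F)=\frac1{n!}\sum_{\lambda\vdash n}f_\lambda^2\,F(h_u^2:u\in\lambda)
\]
depends polynomially on $n$. For $S_r=\sum_{u\in\lambda}\prod_{i=1}^r(h_u^2-i^2)$, Okada conjectured and Panova \cite{Pan} proved that
\begin{equation}\label{okada}
\Phi_n(S_r)=\frac1{2(r+1)^2}\binom{2r}{r}\binom{2r+2}{r+1}\prod_{j=0}^r(n-j).
\end{equation}
Han and Ji \cite{HJ} transferred \eqref{okada} to hook lengths divisible by a fixed integer. Han and Xiong reproved it with difference operators and found a skew version for $r=1$ \cite{HX}, and they recently used it to count hooks of a given length \cite{HX2}. Here we extend \eqref{okada} to other weights and to several marked squares.

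For a function $w$ of the hook length and a statistic $f$ on partitions put
\[
Z_w=\sum_\lambda x^{|\lambda|}\prod_{u\in\lambda}\frac{w(h_u)}{h_u^2},\qquad
\langle f\rangle_w=\frac1{Z_w}\sum_\lambda f(\lambda)\,x^{|\lambda|}\prod_{u\in\lambda}\frac{w(h_u)}{h_u^2}.
\]
Since $\langle F\rangle_1=e^{-x}\sum_n\Phi_n(F)x^n/n!$, one gets $\Phi_n(F)$ from $\langle F\rangle_1$ by replacing $x^j$ with $n(n-1)\cdots(n-j+1)$. The Nekrasov--Okounkov formula \cite{NO} says that $Z_{t+h^2}=\prod_{k\ge1}(1-x^k)^{-1-t}$.

We treat all the $S_r$ at once by means of
\[
H(s)=\sum_{u\in\lambda}(e^{sh_u}+e^{-sh_u}),\qquad z=z(s)=e^s-2+e^{-s}.
\]
The expansion $e^{sh}+e^{-sh}=\sum_j\frac{2z^j}{(2j)!}\prod_{i=0}^{j-1}(h^2-i^2)$ gives $[z^j]H=\frac{2}{(2j)!}(S_j+j^2S_{j-1})$, and hence
\begin{equation}\label{extract}
S_r=\frac{r!^2}{2}\sum_{j=0}^r(-1)^{r-j}\binom{2j}{j}[z^j]H(s).
\end{equation}
Let $D=x\,d/dx$. To a series $W=\sum_{n\geq1}W_nx^n$ we attach the two series
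\begin{equation}\label{phichi}
\ph=\sum_{n\ge0}\ph_nx^n=\sum_{j\ge0}\ \sum_{0=n_0<\dots<n_j}x^{n_j}\prod_{i=1}^j\frac{W_{n_i-n_{i-1}}}{n_i^2},\qquad
\chi=\sum_{a+b>0}\frac{(a-b)^2}{2(a+b)}\ph_a\ph_bx^{a+b}.
\end{equation}
They are the unique power series with constant terms $1$ and $0$ such that
\begin{equation}\label{ode}
D^2\ph=W\ph,\qquad D\chi=W\ph^2-(D\ph)^2 .
\end{equation}
In particular $D^2\chi=\ph^2DW$.

\begin{theorem}\label{NOthm}
Let $V=\sum_{a,d\ge1}a^3z(ds)x^{ad}$, and let $\ph,\chi$ be attached to $W=tV$. Then
\[
\langle H(s)\rangle_{t+h^2}=\frac{\ph^2-1}{z}+\chi+\ph^2\sum_{d\ge1}\frac{d\,x^d}{1-x^d}\,(e^{ds}+e^{-ds}).
\]
\end{theorem}

With \eqref{extract} this evaluates $\Phi_n(e_jS_r)=n!\,[x^nt^{n-j}]\,Z_{t+h^2}\langle S_r\rangle_{t+h^2}$ for every elementary symmetric function $e_j$ and every $r$. Formula \eqref{okada} is the case $j=0$. The opposite case $t=0$ is the enumeration of hooks by Bessenrodt \cite{Bes} and by Bacher and Manivel \cite{BM}. For general $t$ the hook moments were known to be quasimodular forms, by work of Carlsson \cite{Car} and of Wang and Zhou \cite{WZ}. For $t=-m^2$ the series $\ph$ and $\chi$ are, up to normalization, the functions $\ph_m$ and $\ph_{m,-m}$ that van Ittersum, Oberdieck and Pixton \cite{IOP} introduced for the Gromov--Witten theory of K3 surfaces.

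Next we mark $m$ squares. A \emph{marked forest} of size $k$ is a rooted forest $T$ on $\{1,\dots,k\}$ together with a map $\pi:\{\pm1,\dots,\pm m\}\to\{0,1,\dots,k\}$, such that every tree of $T$ meets the image of $\pi$, and $\pi(i)$, $\pi(-i)$ are never both $0$. Let $T_v$ consist of the vertex $v$ and its descendants. Put $s_{-i}=-s_i$ and $s(v)=\sum_{\pi(i)\in T_v}s_i$.

\begin{theorem}\label{forest}
For all $m$ and $n$,
\[
\Phi_n\big(H(s_1)\cdots H(s_m)\big)=\sum_k\binom nk\sum_{(T,\pi)}\ \prod_{v}\frac1{|T_v|^2}\prod_{v\text{ not a root}}z(s(v))\prod_{\substack{1\le i\le m\\ \pi(i)\pi(-i)\ne0}}z(s_i),
\]
where $(T,\pi)$ runs over the marked forests of size $k$.
\end{theorem}

The coefficient of $\prod_i 2s_i^{2\mu_i}/(2\mu_i)!$ on the left is $\Phi_n(p_\mu)$. So this is a formula for Stanley's polynomial on the whole power sum basis. Every term in it is nonnegative for real $s_i$.

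Finally take the general weight $w(h)=\exp\sum_{k\ge1}t_kh^{2k}$, and write $t_\mu=\prod_it_{\mu_i}$. Let $F_g$ be the part of $\log Z_w$ spanned by the monomials $t_\mu x^{|\mu|+1-g}$. As we shall see, $F_g=0$ for $g<0$. Thus $F_0$ and $F_1$ record the two leading coefficients of all joint cumulants of the statistics $p_k=\sum_uh_u^{2k}$. To this order the shape of Theorem \ref{NOthm} persists for every weight.

\begin{theorem}\label{general}
Let $U=D^3F_0$ and $Y=24DF_1-1$, and let $\ph,\chi$ be attached to $W=s^2U$. Then for $k\ge1$
\begin{equation}\label{flows}
\frac{\p F_0}{\p t_k}=\frac{(2k)!}2[s^{2k+2}]\,\ph^2,\qquad
\frac{\p F_1}{\p t_k}=\frac{(2k)!}2[s^{2k}]\Big(\chi+\frac{D(\ph^2)+Y\ph^2}{12}\Big),
\end{equation}
and
\begin{equation}\label{chazy}
2U\,DY-Y\,DU=D^2U .
\end{equation}
For every nonempty $\mu$ the coefficients of $t_\mu x^{|\mu|+1}$ and $t_\mu x^{|\mu|}$ in $\log Z_w$ are positive.
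\end{theorem}

In Section \ref{other} we solve \eqref{flows} in closed form and give the geometric applications.

\section{Proof of the weighted formula}

Let $c_u$ be the content of $u$ and put $M(s)=1+z\sum_{u\in\lambda}e^{sc_u}$. We use the identity
\begin{equation}\label{hc}
M(s)M(-s)=1+zH(s),
\end{equation}
which is \cite[Theorem 13.5]{CMZ} written as a generating function.

To prove Theorem \ref{NOthm} we may assume that $t=-m^2\neq0$, that $s>0$, and that $x\ne0$ is small. Call a meromorphic function on $\mathbb C^*$ \emph{elliptic} if it is invariant under multiplication of its argument by $x$. Put $\varsigma_k=e^{ks/2}-e^{-ks/2}$, so that $\varsigma_k^2=z(ks)$, and
\[
g(y)=\sum_{k\ge1}\frac{\varsigma_k}{k}\,\frac{y^k-x^ky^{-k}}{1-x^k},\quad
\vartheta(\zeta)=\prod_{j\ge0}(1-x^j\zeta)(1-x^{j+1}/\zeta),\quad
\wp(\zeta)=\sum_{j\in\mathbb Z}\frac{x^j\zeta}{(1-x^j\zeta)^2}.
\]
Let $\zeta=y_2/y_1$. Let $\CT$ be the constant term in $y_1,y_2$ of the Laurent expansion in the region $|y_1|,|\zeta|,|x/y_2|<e^{-s}$, and put
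\[
I(f)=\CT\big(f\,e^{mg(y_1)-mg(y_2)}\big).
\]
The first lemma uses the trace method of \cite{NO,Car}.

\begin{lemma}\label{trace}
We have $\langle M(s)M(-s)\rangle_{t+h^2}=z\,I\big(\wp(e^s)-\wp(\zeta)\big)$.
\end{lemma}
\begin{proof}
On symmetric functions let $\Gamma(a_k,b_k)=\exp(\sum_k a_kp_k/k)\exp(\sum_k b_k\,\p/\p p_k)$. We need two known facts about its action on Schur functions. The coefficient of $s_\lambda$ in $\Gamma(-m,m)s_\lambda$ is $\prod_u(1-m^2/h_u^2)$, see \cite[\S6]{NO} and \cite{CO}. The coefficient of $y^0$ in $\Gamma(\varsigma_ky^k,\varsigma_ky^{-k})s_\lambda$ is $M(s)s_\lambda$, see \cite{LT}. Therefore
\[
Z_{t+h^2}\langle M(s)M(-s)\rangle_{t+h^2}=\CT\tr\Big(x^{\deg}\,\Gamma(-m,m)\,\Gamma(\varsigma_ky_1^k,\varsigma_ky_1^{-k})\,\Gamma(-\varsigma_ky_2^k,-\varsigma_ky_2^{-k})\Big).
\]
Apply the standard rules
\begin{gather*}
\Gamma(a_k,b_k)\Gamma(a_k',b_k')=\exp\Big(\sum_k\frac{b_ka'_k}{k}\Big)\Gamma(a_k+a_k',b_k+b_k'),\\
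\tr\big(x^{\deg}\Gamma(a_k,b_k)\big)=\prod_k\frac1{1-x^k}\exp\frac{a_kb_kx^k}{k(1-x^k)}.
\end{gather*}
They show that the average equals $I(E)$, where
\[
E=\exp\Big(-\sum_k\frac{\varsigma_k^2}{k}\,\frac{\zeta^k+x^k\zeta^{-k}-2x^k}{1-x^k}\Big)
=\frac{\vartheta(e^s\zeta)\vartheta(e^{-s}\zeta)}{\vartheta(\zeta)^2}\prod_{j\ge1}\frac{(1-x^j)^4}{(1-x^je^s)^2(1-x^je^{-s})^2}.
\]
This function of $\zeta$ is elliptic and vanishes at $e^s$. Modulo $x^{\mathbb Z}$ its only pole is at $1$, with leading term $-z/(1-\zeta)^2$. Hence $E=z(\wp(e^s)-\wp(\zeta))$.
\end{proof}

To evaluate the constant terms, define
\[
\rho(y)=\frac{\varsigma_1y}{(1-e^{s/2}y)(1-e^{-s/2}y)},\qquad R_i(y)=\sum_{j\in\mathbb Z}j^i\rho(x^jy),\qquad Q=R_2-R_2(e^{s/2}).
\]
We have $\rho(1/y)=\rho(y)$, and $\rho(y)=\sum_{k\ge1}\varsigma_ky^k$ near $0$. It follows that $R_i(1/y)=(-1)^iR_i(y)$, and that
\begin{gather}
y\p_yg=R_0,\qquad Dg=R_1,\qquad DR_1=y\p_yQ,\label{derivs}\\
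R_0(xy)=R_0(y),\qquad R_1(xy)=(R_1-R_0)(y),\qquad Q(xy)=(Q-2R_1+R_0)(y).\label{shifts}
\end{gather}
The second assertion of the next lemma is due to \cite{IOP}. We derive it from the first, which we also need later.

\begin{lemma}\label{first}
We have $R_0Q-R_1^2=V$ and $\CT e^{\pm mg}=\ph$.
\end{lemma}
\begin{proof}
By \eqref{shifts} the function $R_0Q-R_1^2$ is elliptic. At $y=e^{\pm s/2}$ the function $R_0$ has a simple pole, $R_1$ is regular and $Q$ vanishes. So $R_0Q-R_1^2$ has no poles and equals its constant term. Since $\CT R_0=0$, this constant term is
\[
\sum_{j>j'}(j-j')^2\CT\rho(x^jy)\rho(x^{j'}y)=\sum_{j\ge0>j'}(j-j')^2\sum_{d\ge1}\varsigma_d^2x^{d(j-j')}=V.
\]
Now \eqref{derivs} gives $D^2e^{mg}=m\,y\p_y(Qe^{mg})-m^2Ve^{mg}$, and likewise for $-m$. Thus $\CT e^{\pm mg}$ solves the first equation in \eqref{ode}, and it equals $1$ at $x=0$.
\end{proof}

\begin{lemma}\label{second}
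We have $I(\wp(\zeta))=-\chi$.
\end{lemma}
\begin{proof}
Write $R_i,Q$ for the values at $y_1$ and $R_i',Q'$ for the values at $y_2$, and let $\p_i=y_i\,\p/\p y_i$. Integration by parts gives
\[
I(\p_1f)=-mI(R_0f),\qquad I(\p_2f)=mI(R_0'f).
\]
In particular $I$ vanishes on all functions $R_0f(y_2)$ and $R_0'f(y_1)$.

Let $K(\zeta)=\frac12-\zeta\p_\zeta\log\vartheta$ and $L(\zeta)=D\log\vartheta$. Under $\zeta\mapsto1/\zeta$ the function $K$ is odd and $L$ is even. At $\zeta=1$ the function $K$ has a simple pole and $L$ is regular. From $\vartheta(x\zeta)=-\vartheta(\zeta)/\zeta$ we get
\[
K(x\zeta)=K(\zeta)+1,\qquad L(x\zeta)=L(\zeta)+K(\zeta)+\tfrac12 .
\]
Since $\wp=\p_2K=-\p_1K$ and $D\wp=\p_1\p_2L$, we have
\begin{equation}\label{DI}
DI(\wp)=I\big(\p_1\p_2L+mR_1\p_2K+mR_1'\p_1K\big)=-m^2I\big(R_0R_0'L+(R_0R_1'-R_1R_0')K\big).
\end{equation}
Consider
\[
N=R_0R_0'L+(R_0R_1'-R_1R_0')K-R_1R_1'+\tfrac12(QR_0'+R_0Q')+V .
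\]
It is symmetric in $y_1,y_2$. The substitution $y_2\mapsto xy_2$ adds to it
\[
R_0R_0'(K+\tfrac12)+(R_0R_1'-R_1R_0')-R_0R_0'(K+1)+R_1R_0'+\tfrac12R_0(R_0'-2R_1')=0,
\]
so $N$ is elliptic in each variable. It has no pole along $y_1=y_2$, and at most simple poles at $y_i=e^{\pm s/2}$. The elliptic functions with at most simple poles at these two points are spanned by $1$ and $R_0$. Hence $N=C_1R_0R_0'+C_2(R_0+R_0')+C_3$ with constants $C_i$.

Let $y_0$ be a zero of $R_0$. Lemma \ref{first} gives $R_1(y_0)^2=-V$, which is nonzero for small $x\neq0$. So $R_1(1/y_0)\ne R_1(y_0)$, and \eqref{shifts} shows that $y_0^2\notin x^{\mathbb Z}$. Thus $K$ and $L$ are finite at $(y_1,y_2)=(y_0,1/y_0)$, and evaluating there gives $C_3=R_1(y_0)^2+V=0$. It follows that $I(N)=0$. By \eqref{DI} and Lemma \ref{first},
\[
-DI(\wp)=m^2I(R_1R_1')-m^2V\ph^2=-(D\ph)^2+tV\ph^2=D\chi.
\]
Both $I(\wp)$ and $\chi$ vanish at $x=0$.
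\end{proof}

\begin{proof}[Proof of Theorem \ref{NOthm}]
By \eqref{hc} and the three lemmas, $1/z+\langle H(s)\rangle_{t+h^2}=\wp(e^s)\ph^2+\chi$. It remains to expand $\wp(e^s)=1/z+\sum_{d\ge1}\frac{dx^d}{1-x^d}(e^{ds}+e^{-ds})$.
\end{proof}

To recover \eqref{okada}, replace $x$ by $x/t$ and let $t\to\infty$. Then $W$ becomes $zx$ and $\ph=\sum_j(zx)^j/j!^2$. Using $D^2\chi=zx\ph^2$ we find
\[
\langle H(s)\rangle_1=\sum_{j\ge1}\frac{x^j}{j!^2}\left(\binom{2j}{j}z^{j-1}+\binom{2j-2}{j-1}z^j\right).
\]
The sum \eqref{extract} now telescopes to $\langle S_r\rangle_1=\frac1{2(r+1)^2}\binom{2r}r\binom{2r+2}{r+1}x^{r+1}$.

\section{Proof of the formula for several marked squares}

We use the Toda equation for Plancherel averages \cite{Oko,OP}, and recall its short proof.

\begin{lemma}\label{toda}
Let $y_c$, $c\in\mathbb Z$, be indeterminates and let $\tau=\sum_\lambda\prod_{u\in\lambda}xy_{c_u}/h_u^2$. Let $\tau^\pm$ be obtained from $\tau$ by $y_c\mapsto y_{c\pm1}$. Then $D^2\log\tau=xy_0\,\tau^+\tau^-/\tau^2$.
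\end{lemma}
\begin{proof}
Fix $N$. Put $a_l=\prod_{j=1}^lxy_{j-N}$ and $d_k=\det\big(D^{i+j}\sum_{l\ge0}a_l/l!^2\big)_{0\le i,j<k}$. With $l_i=\lambda_i+k-i$ we have $\prod_uh_u=\prod_il_i!/\prod_{i<j}(l_i-l_j)$. So the Cauchy--Binet formula gives
\[
d_k=a_0\cdots a_{k-1}\sum_{\ell(\lambda)\le k}\ \prod_{u\in\lambda}xy_{c_u+k-N}/h_u^2 .
\]
The Desnanot--Jacobi identity says that $D^2\log d_N=d_{N+1}d_{N-1}/d_N^2$. Now use $a_N/a_{N-1}=xy_0$ and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forest}]
Write $\log\tau=\sum_n\tau_nx^n/n!$. Lemma \ref{toda} says that
\[
n^2\tau_n=n\,y_0\sum\prod_{B}\big(\tau^+_{|B|}-2\tau_{|B|}+\tau^-_{|B|}\big),
\]
where the sum is over the partitions of an $(n-1)$-set into blocks $B$. This is the recursion that builds a labelled rooted tree from a root and its subtrees. For a rooted forest $T$ on $\{1,\dots,n\}$, let $\delta_v$ be the central second difference on functions of $c\in\mathbb Z^n$ in the direction of the indicator vector of $T_v$. Iterating the recursion and exponentiating, we get
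\[
\frac1{n!}\sum_{\lambda\vdash n}f_\lambda^2\,G(c_u:u\in\lambda)=\sum_T\prod_v\frac1{|T_v|^2}\ \Big(\prod_{v\text{ not a root}}\delta_v\Big)G\,\Big|_{c=0}
\]
for $G(c)=y_{c_1}\cdots y_{c_n}$. Comparing coefficients of monomials in the $y_c$ extends this to every symmetric function $G$ on $\mathbb Z^n$.

By \eqref{hc} the function we need is
\[
G=\prod_{i=1}^m\Big(\sum_ae^{s_ic_a}+\sum_be^{-s_ic_b}+z(s_i)\sum_{a,b}e^{s_i(c_a-c_b)}\Big).
\]
The terms of its expansion are indexed by the maps $\pi$, and $\delta_v$ multiplies the term of $\pi$ by $z(s(v))$. A tree that misses the image of $\pi$ contributes $1$ if it is a single vertex and $0$ otherwise. Deleting these single vertices leaves a marked forest on one of the $\binom nk$ subsets of size $k$.
\end{proof}

If the last product in Theorem \ref{forest} has $j$ factors, then $T$ has at most $m+j$ roots. So every term has order at least $2(k-m)$ in the $s_i$. This reproves Stanley's theorem and the bound $\deg\Phi_n(p_\mu)\le|\mu|+\ell(\mu)$ of \cite{Pan}.

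\section{Proof of the formula for general weights}\label{sec4}

We add a weight depending on the contents, and then turn on the hook weight gradually. The form of the answer was suggested by M.~G.~Krein's treatment of convolution equations on a growing interval, but the proof uses only formal power series. Put $v(y)=\sum_{j\ge1}v_jy^j$ and
\[
\cF=\log\sum_\lambda\prod_{u\in\lambda}\Big(\frac{x\,w(h_u)^\eps}{h_u^2}\exp\int_{c_u-1/2}^{c_u+1/2}v(y)\,dy\Big).
\]
Define the derivations
\[
\p=v_1D+\sum_{j\ge1}(j+1)v_{j+1}\frac{\p}{\p v_j},\qquad \nabla=s^2\Big(D+\sum_{j\ge1}\frac{s^j}{j!}\frac{\p}{\p v_j}\Big).
\]
They commute with $D$ and satisfy $\nabla\p=(\p+s)\nabla$. A bar will denote the substitution $s\mapsto-s$. We write
\[
\{f\}_k=\tfrac12(2k)!\,[s^{2k+2}]f,\qquad \{f\}=\sum_{k\ge1}t_k\{f\}_k .
\]

The operator $e^{\pm\p}$ shifts all contents by $\pm1$. So Lemma \ref{toda} gives
\begin{equation}\label{init}
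D^2\cF=x\exp\Big(\int_{-1/2}^{1/2}v(y)\,dy+(e^\p-2+e^{-\p})\cF\Big)\qquad\text{at }\eps=0 .
\end{equation}
Let $\omega=s/\varsigma_1=1-s^2/24+\cdots$. The operator $\nabla$ multiplies the term of $\lambda$ in $e^{\cF}$ by $\omega(M(s)-1)$. Since $p_k=\{s^2H(s)\}_k$, identity \eqref{hc} gives
\begin{equation}\label{exact}
\p\cF/\p t_k=\eps\big\{\omega(\nabla\cF+\bar\nabla\cF)+\nabla\cF\,\bar\nabla\cF+\nabla\bar\nabla\cF\big\}_k .
\end{equation}
The derivative $\p_\eps\cF$ is given by the same expression with $\{\cdot\}$ in place of $\eps\{\cdot\}_k$.

Give $x,t_k,v_j,s,\eps$ the degrees $-2,2k,j,1,0$. Conjugation of partitions shows that $\cF$ is invariant under $v_j\mapsto(-1)^jv_j$, so it has only even degrees. It has no terms of degree below $-2$. For $\eps=0$ this follows from \eqref{init} by induction on the power of $x$, and in general it follows by induction on the power of $\eps$.

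Let $\cF_0$ and $\cF_1$ be the parts of degree $-2$ and $0$. They specialize to $F_0$ and $F_1$ at $v=0$, $\eps=1$. Put $A=1+\nabla\cF_0$ and $\cG=24\cF_1-\log x$. Since $\{1\}_k=\{s^2\}_k=0$, equation \eqref{exact} yields
\begin{equation}\label{HJk}
\p\cF_0/\p t_k=\eps\{A\bar A\}_k,\qquad \p\cG/\p t_k=\eps\{\bar A\nabla\cG+A\bar\nabla\cG+24\bar\nabla A\}_k .
\end{equation}
In terms of the derivation $\cX=\p_\eps-\{\bar A\nabla+A\bar\nabla\}$, which acts on series not involving $s$, we get
\begin{equation}\label{HJ}
\p_\eps\cF_0=\{A\bar A\},\qquad \cX\cG=24\{\bar\nabla A\}.
\end{equation}

We shall express everything through
\[
\eta=\log x+\p^2\cF_0,\quad X=e^\eta,\quad \sigma=D\p\cF_0,\quad \alpha=D\eta=1+\p\sigma,\quad\beta=\p\eta .
\]
Define a series $f$ in $x,\eps,t_k$, recursively in $\eps$, by
\[
f|_{\eps=0}=x,\qquad \p_\eps f=D^2\{\ph^2\},
\]
where $U=Df$ and $\ph,\chi$ are attached to $s^2U$. Put $P=\{s^2\ph^2\}$. A dot over one of these $v$-independent series denotes $D$. In the next two lemmas \emph{these series and their dotted versions are evaluated at $X$}. We write $\Box=D^2-U\p^2$. Since $x$ divides $U$, the operator $\Box$ is injective on series divisible by $x$.

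\begin{lemma}\label{zero}
We have $D^2\cF_0=f$ and
\begin{gather}
DA=e^{s\sigma}\dot\ph,\qquad (\p+s)A=se^{s\sigma}\ph,\label{ab}\\
\nabla\eta=e^{s\sigma}(s^2\alpha\ph+s\beta\dot\ph),\qquad\nabla\sigma=e^{s\sigma}(s\alpha\dot\ph+s^2U\beta\ph),\qquad\bar\nabla A=s^2\chi .\label{nab}
\end{gather}
\end{lemma}
\begin{proof}
For the moment let $\cF_0$ stand for the unique series divisible by $x$ that solves $D^2\cF_0=f(x\exp\p^2\cF_0)$, and define $A,\eta,\sigma,\dots$ from it. Then $D\sigma=U\beta$. Put $a=DA$ and $b=(\p+s)A$. Then $\nabla\eta=(\p+s)b$ and $\nabla\sigma=Db$, and
\[
Da=U(\p+s)b,\qquad Db=(\p+s)a,\qquad (a,b)|_{x=0}=(0,s).
\]
This system determines $a$ and $b$ recursively in $x$. The right-hand sides of \eqref{ab} solve it. Indeed, by $\ddot\ph=s^2U\ph$ both sides of the first equation become $Ue^{s\sigma}(s^2\alpha\ph+s\beta\dot\ph)$, and both sides of the second become $e^{s\sigma}(s\alpha\dot\ph+s^2U\beta\ph)$. This proves \eqref{ab} and the first two formulas in \eqref{nab}. The third follows from
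\[
D\bar\nabla A=\bar\nabla a=e^{s\sigma}(s\dot\ph\,\bar\nabla\sigma+s^2U\ph\,\bar\nabla\eta)=s^2\alpha(s^2U\ph^2-\dot\ph^2)=s^2\alpha\dot\chi .
\]

It remains to identify our series with the original $\cF_0$. They agree at $\eps=0$ by \eqref{init}. The Leibniz rule and the system above give
\[
\Box(A\bar A)=2a\bar a-2Ub\bar b=2\dot\ph^2+2s^2U\ph^2=(\ph^2)^{\cdot\cdot}.
\]
Differentiating the defining equation gives $\Box\,\p_\eps\cF_0=\{\ph^2\}^{\cdot\cdot}$. Hence our series satisfies the first equation in \eqref{HJ}, which determines it from its value at $\eps=0$.
\end{proof}

For $\eps=0$ the next lemma is the known genus one formula for the Toda equation, see \cite{DZ}.

\begin{lemma}\label{one}
Let $\Delta=\alpha^2-U\beta^2$. Define the $v$-independent series $J$ by
\begin{equation}\label{J}
J|_{\eps=0}=-\log x,\qquad\p_\eps J=2P\dot J+2\dot P+24\{s^2\chi\}.
\end{equation}
Then $\cG=\log\Delta+J(X)$.
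\end{lemma}
\begin{proof}
First let $\eps=0$, so that $U=X$. The degree $0$ part of \eqref{init} reads $\Box\cG=2X\p\beta$. Also $D^2\eta=\p^2X$, so $\Box\eta=X\beta^2$. Put $E=X^{1/2}$, $D_\pm=D\pm E\p$ and $r_\pm=D_\pm\eta$. Then $\Delta=r_+r_-$ and $\Box=D_\pm D_\mp\pm\frac12Er_\pm\p$. Applying this to $\eta$ gives $D_\mp\log r_\pm=\pm\p E$. Therefore
\[
\Box\log\Delta=(D_+-D_-)\p E+\tfrac12E\,\p(r_+-r_-)=4E\p^2E=X(2\p\beta+\beta^2).
\]
So $\Box$ kills $\cG-\log\Delta+\eta$. This series is divisible by $x$, hence it is zero.

Now let $\eps$ be arbitrary. By \eqref{HJ} we have $\p_\eps\eta=\{\bar A\nabla\eta+A\bar\nabla\eta+2b\bar b\}$, that is, $\cX\eta=-2P$. Commuting $\cX$ with $D$ and $\p$, and using \eqref{ab} and \eqref{nab}, we obtain
\[
\cX\alpha=D\cX\eta+\{\bar a\nabla\eta+a\bar\nabla\eta\}=-\dot P\alpha,\qquad
\cX\beta=\p\cX\eta+\{\bar b\nabla\eta+b\bar\nabla\eta\}=-3\dot P\beta .
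\]
From $(\ph^2)^{\cdots}=2s^2\dot U\ph^2+4s^2U(\ph^2)^\cdot$ we get, before evaluating at $X$,
\begin{equation}\label{Uflow}
\p_\eps U=2P\dot U+4\dot PU .
\end{equation}
After evaluating at $X$ it follows that
\begin{equation}\label{XU}
\cX U=4\dot PU,\qquad\cX\Delta=-2\dot P\Delta .
\end{equation}
Hence $\cX(\log\Delta+J(X))=24\{s^2\chi\}$, which equals $\cX\cG$ by \eqref{HJ} and \eqref{nab}. Induction on the power of $\eps$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Set $v=0$. Everything in the image of $\p$ vanishes, so $X=x$, $\sigma=\beta=0$ and $\alpha=1$. The two lemmas give $U=D^3\cF_0$ and $J=\cG$. With $Y=\dot J$ they also give
\[
A=\ph,\qquad\bar\nabla A=s^2\chi,\qquad\nabla\cG=2D\nabla\eta+Y\nabla\eta=s^2(2\dot\ph+Y\ph).
\]
Substituting this into \eqref{HJk} with $\eps=1$ proves \eqref{flows}.

Let $C=2U\dot Y-Y\dot U-\ddot U$. It vanishes at $\eps=0$, where $U=x$ and $Y=-1$. From \eqref{J} and \eqref{Uflow} we compute
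\[
\p_\eps C=2P\dot C+8\dot PC+24\{s^2(2U\ddot\chi-\dot U\dot\chi)\}-12\dot U\ddot P .
\]
By \eqref{ode} we have $2U\ddot\chi-\dot U\dot\chi=\dot U(s^2U\ph^2+\dot\ph^2)=\frac12\dot U(\ph^2)^{\cdot\cdot}$, so the last two terms cancel. Thus $C=0$, which is \eqref{chazy}.

For positivity we induct on $\ell(\mu)$, starting from $F_0=x$ and $F_1=0$ when all $t_k$ are $0$. By \eqref{phichi}, the coefficients of $\ph$ and $\chi$ are polynomials in those of $F_0$ with nonnegative coefficients. The second bracket in \eqref{flows} is $\chi+\frac1{12}(D-1)\ph^2+2\ph^2DF_1$, and $[s^{2k}]\ph^2$ is divisible by $x$. So all contributions to the coefficient of $t_\nu$ in \eqref{flows} are nonnegative. Both $[s^{2k+2}]\ph$ and $[s^{2k}]D^2\chi=[s^{2k-2}]\ph^2DU$ contain a positive contribution, in which one factor $U$ supplies $t_\nu x^{|\nu|+1}$ and all others supply $x$.
\end{proof}

\section{Other related results}\label{other}

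We first solve \eqref{flows}. For $k,l\ge0$ define a vector and three matrices by
\[
\mathsf e_k=\frac{q^k}{k!^2},\qquad \mathsf T_{kl}=(2k+2l)!\,t_{k+l},\qquad \mathsf G^+_{kl}=\frac{l^2\,\mathsf e_k\mathsf e_l}{k+l},\qquad \mathsf G^-_{kl}=\frac{kl\,\mathsf e_k\mathsf e_l}{k+l},
\]
where the matrix entries with $k=l=0$ are $0$. Determinants are defined by $\exp\tr\log$.

\begin{prop}\label{closed}
Define $q$ by $\log(q/x)=\mathsf e^{\top}\mathsf T(1+\mathsf G^-\mathsf T)^{-1}\mathsf e$. Then
\[
D^3F_0=\frac{(Dq)^2}{q},\qquad e^{24F_1}=\frac{x^2}{q^2}\,\frac{dq}{dx}\,\det(1-\mathsf G^+\mathsf T)^{-12}\det(1+\mathsf G^-\mathsf T)^{-12}.
\]
\end{prop}
\begin{proof}
In the notation of Section \ref{sec4}, write $\nabla=\sum_{i\ge2}s^i\nabla_i$ and $A=\sum_is^iA_i$. Put $B_{ij}=\nabla_i\nabla_j\cF_0$ and $Q_{ij}=2(-1)^j\{s^{i+j}\}$. Then $\cX=\p_\eps-\sum Q_{ij}A_j\nabla_i$, and \eqref{HJ} gives
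\[
\cX A_i=0,\qquad \cX B=BQB,\qquad\cX\cG=12\tr BQ .
\]
Follow the integral curve of $\cX$ from $\eps=1$, $v=0$ back to $\eps=0$. The $A_i$ are constant on it, so it is a straight line in the coordinates $v_0=\log x,v_1,v_2,\dots$. Its endpoint has $v_j=0$ for odd $j$, and
\[
(2k)!\,v_{2k}=\delta_{k0}\log x+(\mathsf{Tf})_k,\qquad\text{where }\mathsf f_l=A_{2l}
\]
and $x$ refers to the starting point. Let $q$ denote the value of $X$ at the endpoint.

On the locus where $\eps$ and all odd $v_j$ vanish, we have $\sigma=\beta=0$ by parity, and $\ph=\sum_ks^{2k}X^k/k!^2$. There \eqref{nab} says that $\p\eta/\p v_{2k}=(2k)!\,k!^{-2}X^kD\eta$. The solution with $\eta=v_0$ at $v_2=v_4=\dots=0$ is given implicitly by $\eta=\sum_{k\ge0}(2k)!\,v_{2k}X^k/k!^2$. Hence $\log(q/x)=\mathsf e^\top\mathsf{Tf}$.

On the same locus, with primes referring to a second variable $s'$, formulas \eqref{ab} and \eqref{nab} give $D\nabla'A=\alpha(ss'\dot\ph\dot\ph'+s^2s'^2X\ph\ph')$. So at the endpoint $B_{2k+2,2l}=\mathsf G^+_{kl}$ and $B_{2k+1,2l+1}=\mathsf G^-_{kl}$, while entries of mixed parity vanish. The equation $(\p+s)A=s\ph$ now becomes $\mathsf G^-\mathsf{Tf}+\mathsf f=\mathsf e$. Thus $q$ is the series in the statement.

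By \eqref{Uflow}, the series $D^{-1}\sqrt U$, evaluated at $X$, is killed by $\cX$. Comparing the two ends of the curve gives $2\sqrt q=D^{-1}\sqrt U$, which is the first formula. By \eqref{XU}, $\Delta^2U$ is also constant on the curve. So at the endpoint $\Delta=Dq/q$, and there $\cG=\log(Dq/q^2)$ by Lemma \ref{one}. If $B_0$ is the value of $B$ at the endpoint, then $B=(1-\eps B_0Q)^{-1}B_0$ along the curve. Integrating $\cX\cG$ gives
\[
24F_1-\log x=\log(Dq/q^2)-12\log\det(1-B_0Q).
\]
Since $Q_{2l,2k+2}=\mathsf T_{lk}=-Q_{2l+1,2k+1}$, this is the second formula.
\end{proof}

Let $\Sigma^{[n]}$ be the Hilbert scheme of $n$ points on a smooth projective surface $\Sigma$. Let $\Kum_n$ be the generalized Kummer variety of dimension $2n$, so that $\Kum_0$ is a point. Consider the complex genera
\[
\gamma_r=\int\exp\Big(rc_1+\sum_{k\geq1}(-1)^k\frac{(2k)!}2\,t_k\ch_{2k}\Big),
\]
where $c_1$ and $\ch_{2k}$ refer to the tangent bundle. Ellingsrud, G\"ottsche and Lehn \cite{EGL} proved that
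\[
\log\sum_n\gamma_r(\Sigma^{[n]})x^n=c_1(\Sigma)^2\mathsf A_r+c_2(\Sigma)\mathsf B_r
\]
with series $\mathsf A_r,\mathsf B_r$ independent of $\Sigma$. Nieper-Wi\ss kirchen \cite[Theorem 1]{NW} proved that
\[
\sum_{n\ge1}\gamma_0(\Kum_{n-1})x^n=D^2(\mathsf A_1+\mathsf A_{-1}-2\mathsf A_0).
\]
The following lemma is a standard localization argument.

\begin{lemma}\label{geom}
If $\Sigma$ is a K3 surface, then $\sum_n\gamma_0(\Sigma^{[n]})x^n=e^{24F_1}$. Also $\sum_{n\ge1}\gamma_0(\Kum_{n-1})x^n=D^4F_0$.
\end{lemma}
\begin{proof}
Let $N_j(a,b)$ be the part of degree $j$ in $a,b$ of $\log\sum_\lambda x^{|\lambda|}\prod_\xi w(i\xi)^{1/2}/\xi$. Here $\xi$ runs over the weights $(\mathrm{arm}_u+1)a-\mathrm{leg}_u\,b$ and $(\mathrm{leg}_u+1)b-\mathrm{arm}_u\,a$ of the squares $u\in\lambda$. Then $N_{2g-2}(i,-i)=F_g$. The two weights of a square add up to $a+b$. So by Bott's residue formula the function
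\[
\Psi=\sum_{j\ge0}\frac{r^j(a+b)^j}{j!}D^jN_{-j}-\frac{(a+b)^2}{ab}\mathsf A_r-\mathsf B_r
\]
sums to zero over the pairs of tangent weights at the fixed points of any smooth projective toric surface.

Each coefficient $\psi$ of $\Psi$ is a rational function of $\zeta=a/b$, with $\psi(1/\zeta)=\psi(\zeta)$ and with poles only in $[0,\infty]$. The surface $\mathbb P^1\times\mathbb P^1$ shows that $\psi$ is odd, so $\psi$ is a Laurent polynomial. The surface $\mathbb P^2$ gives $\psi(\zeta)-\psi(\zeta-1)=-\psi(\zeta/(\zeta-1))$. Letting $\zeta\to\infty$ we find that $\psi=c(\zeta+1/\zeta)$ with $c=-2c$. Hence $\Psi=0$. Letting $(a,b)\to(i,-i)$ now gives $\mathsf B_r=F_1$ and $\mathsf A_1+\mathsf A_{-1}-2\mathsf A_0=D^2F_0$. A K3 surface has $c_1^2=0$ and $c_2=24$.
\end{proof}

By Lemma \ref{geom}, the second formula of Proposition \ref{closed} gives all Chern character numbers of the Hilbert schemes of a K3 surface. After expanding the inverse and the determinants, it is the formula conjectured by Oberdieck \cite[Conjecture A]{Obe}. His $t_{2k}$ is our $(2k)!\,t_k/2$, and his $Q$ is our $-x$.

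Oberdieck, Song and Voisin \cite[\S4]{OSV} asked whether the signed Chern character numbers of every hyper-K\"ahler manifold are positive. They proved this for $\Kum_n$, which amounts to the positivity of $F_0$. For the Hilbert schemes they evaluated $\int\ch_{2n}$. We can now answer the question for these Hilbert schemes, and relate the two families.

\begin{theorem}\label{K3}
Let $\Sigma$ be a K3 surface. For every $\mu\vdash n$ we have $(-1)^n\int_{\Sigma^{[n]}}\prod_i\ch_{2\mu_i}>0$. Moreover, equation \eqref{chazy} holds over the rational complex cobordism ring for
\[
U=\sum_{n\ge1}[\Kum_{n-1}]\frac{x^n}{n},\qquad Y=-1+D\log\sum_{n\ge0}[\Sigma^{[n]}]x^n .
\]
\end{theorem}
\begin{proof}
By Theorem \ref{general} the coefficient of $t_\mu x^n$ in $e^{24F_1}$ is positive, so the first claim follows from Lemma \ref{geom}. The genus $\gamma_0$ maps the displayed series to those of Theorem \ref{general}. All the manifolds involved have rationally trivial odd Chern classes, and $\gamma_0$ is injective on the span of the classes of such manifolds.
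\end{proof}

For example, \eqref{chazy} gives $[\Sigma^{[3]}]=\frac15[\Kum_3]+\frac{14}{45}[\Kum_2][\Kum_1]+\frac16[\Kum_1]^3$. On Euler characteristics this reads $3200=\frac{448}5+\frac{14}{45}\cdot108\cdot24+\frac{24^3}6$.

One natural statement remains unproved. We expect that for $w(h)=\sum_{r\ge0}a_r\prod_{i=1}^r(h^2-i^2)$ all coefficients of $\log Z_w$, as a series in $x$ and the $a_r$, are nonnegative. Formula \eqref{okada} proves this for the terms linear in $a_1,a_2,\dots$, and the Nekrasov--Okounkov formula proves it for the terms involving only $a_0$ and $a_1$. By Lemma \ref{geom} it would imply that the ordinary Chern numbers of both families are nonnegative.

\end{document}
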